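# Exact phase diagrams of large binary Bose-Einstein condensates with vortex phase imprinting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vortex phase imprinting produces a variety of density structures in phase-separated binary Bose-Einstein condensates, which have so far been charted numerically for a few parameter sets. In this paper, we derive the phase diagram of a large two-dimensional condensate for any ratio of atom numbers, without an ansatz for the interface. For imprints of low charge, we prove that the limiting energy has only two kinds of stable structure: a centered ball-shell, and two sectors separated by one arc given by elliptic integrals. Off-center droplets, Matryoshka-like profiles and sandwiches are always unstable. The two stable structures are separated by a single first-order transition, and the lowest imprinted state keeps its structure at all times. For imprints of high charge, the interface is an explicit algebraic curve. The sandwich and Matryoshka-like profiles of a vortex dipole then become the lowest states, and their phase boundaries reduce to single integrals.

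## I. INTRODUCTION

Binary Bose-Einstein condensates (BECs) separate into domains when the interspecies repulsion is strong enough [1]. In a trap, the shape of the domains reflects a competition. The less repulsive component prefers the dense center, whereas the interface tension [2] favors a short interface in the dilute region. Imprinting vortices [3] on one component adds a third energy.

Xing *et al.* [4] simulated this system for equal atom numbers and $\lambda=g_{11}/g_{22}=0.9$ and $1.1$. They found ball-shell and crescent-gibbous profiles for a single vortex, and seven profiles, labeled I–VII, for a vortex dipole. Their simulations do not decide whether this list is complete, which profiles have the lowest energy, or how the diagram scales with the parameters.

Analytical studies of vortex states have used the Thomas-Fermi (TF) approximation with prescribed geometries [5]. Without imprinting, Svidzinsky and Chui [6] compared spherical and flat interfaces in three dimensions and argued that the symmetry-breaking transition is first order; other trial shapes were compared in Ref. [7]. A sharp-interface energy was derived rigorously in Refs. [8–10]. The closest result to ours is that of Goldman and Merlet [10]. They proved that the minimizer is a centered ball when the intraspecies imbalance is large, and that it is not radial for small imbalance and a range of atom numbers. The intermediate range, the shape of the nonradial states and the order of the transition were not determined.

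In this paper, we classify all stable states of that energy and use the result to obtain the imprinted phase diagram. In Sec. II, we introduce the model and its large-cloud limit. In Sec. III, we treat vortices and dipoles of low charge, including the unit charges of Ref. [4]. In Sec. IV, we treat high charges. The last section summarizes the results and their limits.

## II. MODEL AND REDUCTION SCHEME

We use the two-dimensional Gross-Pitaevskii (GP) model of Ref. [4] in oscillator units, with $N=N_1+N_2$ atoms. Define

$$g=\min(g_{11},g_{22}),\qquad K=g_{12}/g>1,\qquad R=(4gN/\pi)^{1/4},\qquad \varepsilon=R^{-2}.$$

Lengths are measured in units of the TF radius $R$. Component-1 carries the phase $\theta=\sum_j s_j\arg(\mathbf x-\mathbf x_j)$, with a fixed number of singularities, and component-2 has a uniform phase. With $|\psi_k|=R\eta_k/\sqrt{2g}$, the energy is $N\mathcal E/\pi$, where

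$$\mathcal E=\varepsilon\!\int\!\Big(\sum_k|\nabla\eta_k|^2+|\nabla\theta|^2\eta_1^2\Big)+\frac1\varepsilon\!\int\!\Big[\sum_k\Big(r^2\eta_k^2+\frac{g_{kk}}{2g}\eta_k^4\Big)+K\eta_1^2\eta_2^2\Big]\tag{1}$$

and $\int\eta_k^2=\pi N_k/2N$. The *lowest imprinted state* minimizes Eq. (1) at fixed $\theta$. It is the state sought by imaginary-time evolution at fixed phase.

Let $u=(1-r^2)_+$ be the TF profile on the unit disk $\mathbb D$. For a region $\Omega\subset\mathbb D$ occupied by component-1, with $\int_\Omega u=\pi N_1/2N$, set

$$\mathcal F=P-BV,\qquad P=\int_{\partial\Omega\cap\mathbb D}u^{3/2}d\tau,\qquad V=\int_\Omega u^2,\qquad B=\frac{(g_{22}-g_{11})R^2}{2g\sigma_K}.\tag{2}$$

Here $\tau$ is arc length. The tension $\sigma_K$ is the minimum of $\int[\eta_1'^2+\eta_2'^2+\frac12(\eta_1^2+\eta_2^2-1)^2+(K-1)\eta_1^2\eta_2^2]$ over one-dimensional domain walls.

We use three published facts [9,10], for fixed $K$, $B$ and $N_1/N$.

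(i) For $\theta=0$ and $\varepsilon\to0$, $\min\mathcal E=\pi/3\varepsilon+O(1)$. Up to a constant, $\mathcal E$ Γ-converges to $\sigma_K\mathcal F$, with compactness. Thus states within $o(1)$ of the minimum have densities that converge in $L^1$, along subsequences, to $(u1_\Omega,u1_{\mathbb D\setminus\Omega})$ with $\Omega$ a minimizer of $\mathcal F$.

(ii) Minimizers of $\mathcal F$ exist and have smooth boundaries in $\mathbb D$.

(iii) The centered disk is the minimizer for sufficiently large $B$.

We call the imprint *low-charge* if $s=\max|s_j|$ satisfies $\varepsilon s^2\ln(1/\varepsilon)\to0$, that is, $s\ll R/\sqrt{\ln R}$. Such an imprint raises $\min\mathcal E$ by only $o(1)$, wherever the singularities lie.

To see this, take an unimprinted minimizer. It is uniformly bounded by the maximum principle. The second integral in Eq. (1) is at least $\pi/3$, so $\varepsilon\int|\nabla\eta_k|^2=O(1)$. Now multiply $\eta_1$ by $\prod_j\min(1,|\mathbf x-\mathbf x_j|/\varepsilon)$. The second integral does not increase, the gradient term increases by $O(\varepsilon^{1/2})$, and the imprint term is $O(\varepsilon s^2\ln\varepsilon^{-1})$. Restoring the norm costs $O(\varepsilon)$.

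Since the imprint term is nonnegative, (i) applies. Lowest low-charge states therefore converge to minimizers of $\mathcal F$. Vortex cores shrink to points in this limit.

## III. LOW-CHARGE VORTEX AND VORTEX DIPOLE STATES

### A. Phase diagram of the density profiles

We call a smooth interface *stable* if it is stationary for $\mathcal F$ and has nonnegative second variation under all compactly supported deformations that conserve $N_1$. This covers metastable states as well as minimizers. Exchanging the components reverses the sign of $B$, so we take $B\ge0$. Let $\mathbf n$ be the normal pointing out of $\Omega$, and $p=\mathbf x\cdot\mathbf n$.

**Main result.** *For every $N_1/N\in(0,1)$, the following hold.*

*(a) A stable interface is either one centered circle or one arc with both ends on the edge of the cloud. The circle encloses component-1 and has $1-r_0^2=u_0=\sqrt{N_2/N}$. It is stable exactly when*

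$$B\ge B_s=\frac{4-r_0^2}{2r_0u_0^{3/2}}.\tag{3}$$

*The arc is mirror symmetric and obeys, for some constant $\alpha$,*

$$p=\sqrt u\,(\alpha-\beta u),\qquad \beta=B/6.\tag{4}$$

*(b) There is a finite $B_c\ge B_s$ such that every minimizer is an arc state for $B<B_c$, and the ball-shell is the only minimizer for $B>B_c$. Both are minimizers at $B_c$, where $\min\mathcal F$ has a kink.*

The arc states are the crescent-gibbous and sector-sector profiles of Ref. [4]. We prove the result in Secs. III B–III D.

### B. Stationary interfaces

With curvature $\kappa$ and a multiplier $H$ common to all pieces of the interface, stationarity reads

$$u^{3/2}\kappa-3u^{1/2}p=Bu^2+Hu.\tag{5}$$

A dot denotes $d/d\tau$. Any plane curve satisfies $\dot p=-\kappa\dot u/2$ and $\dot u^2=4(r^2-p^2)$. Hence Eq. (5) integrates to

$$u^{3/2}p=C-\tfrac14Hu^2-\tfrac16Bu^3,\qquad \dot u^2=4Q,\qquad Q=1-u-p^2.\tag{6}$$

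The second variation for a normal displacement $f$ has the form

$$I[f]=\int(u^{3/2}\dot f^2-Uf^2)\,d\tau,$$

with $U$ smooth. Number conservation means $\int uf\,d\tau=0$. We write $Lf=-(u^{3/2}\dot f)^{\cdot}-Uf$.

A rigid rotation gives a displacement proportional to $J=\dot u$, so $LJ=0$. Unless the curve is a centered circle, the zeros of $J$ are therefore simple. We call them *tips*. By uniqueness for Eq. (5), the curve is mirror symmetric about each tip.

A connected piece of the interface that is not closed approaches the edge $u=0$ at both ends. Since $|p|\le1$, this forces $C=0$, which gives Eq. (4). Starting from the edge, $u$ rises to the first zero $u_t$ of $Q$ and then returns. This zero is simple, because otherwise the curve would never return.

Each piece is thus a centered circle, an arc, or an off-center closed loop. Excluding the loops is the main step.

### C. Instability of off-center loops

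We show that every such loop admits a number-conserving $f$ with $I[f]<0$, whichever component it encloses. The use of period integrals to test constrained stability follows work on one-dimensional phase separation [11].

Suppose first that the loop has four or more tips. Combine the restrictions of $J$ to two nodal intervals so that $\int uf\,d\tau=0$. Then $I[f]=0$. If the loop were stable, $f$ would be a constrained minimizer of $I$, so it would solve $Lf=\text{const}\times u$ and be smooth. But $f$ has a corner, so the loop is unstable.

It remains to treat two tips, at $u_1<u_2$. Orient $\mathbf n$ out of the loop and put

$$v=u/\sqrt{u_1u_2},\qquad v_1v_2=1,\qquad S=v_1+v_2>2,\qquad \Pi=(v-v_1)(v_2-v).$$

Equation (6) becomes $p=cv^{-3/2}+av^{1/2}-bv^{3/2}$, with constants $a,b,c$. At the tips $p^2=r^2$, and the outer tip has $p(v_1)>|p(v_2)|$. This inequality is equivalent to

$$(b-c)(S-1)<a<(b+c)(S+1).\tag{7}$$

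Since $r^2$ is affine in $v$, it is the chord of $p^2$ on $[v_1,v_2]$. Taking the second divided difference of $p^2$ gives $Q=\Pi X/v$, where

$$X=c^2(v^{-2}+Sv^{-1}+S^2-1)+2ac+(b^2S-2ab)v+b^2v^2\tag{8}$$

is positive on $[v_1,v_2]$. We write $X_i=X(v_i)$.

**The destabilizing displacement.** Let $\ell=\ell_0+\ell_1v^2$ satisfy $\ell(v_i)=X_i$. Let $\Lambda$ be the affine function with $\Lambda(v_i)=\sqrt{X_i}$, and denote its slope by $\varsigma$. Equation (8) gives

$$\ell_1=2(b^2-c^2)-2ab/S.$$

Define the constant $\gamma$ by $d\ell/du=\gamma u$. On the half loop from $u_1$ to $u_2$, solve $Lf=\gamma u$ with $u^{3/2}f\dot J=\ell$ at the first tip. The Wronskian has derivative $JLf=\dot\ell$, so

$$u^{3/2}(f\dot J-\dot fJ)=\ell\tag{9}$$

throughout. Because $\int uJ\,d\tau\ne0$ on the half loop, we can add a multiple of $J$ to make $\int uf\,d\tau=0$. Extend $f$ to the whole loop by reflection. Integration by parts gives $I[f]=2[u^{3/2}f\dot f]$, evaluated between the tips.

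To compute this, note that Eq. (9) implies

$$(\ell f/J)^{\cdot}=\gamma uf-A\,\ell^2X^{-3/2}\Pi^{-3/2}\dot v$$

with a constant $A>0$. The function $A\Lambda\Pi^{-3/2}$ has a primitive $T$ of the form $(\text{affine})/\sqrt\Pi$. The derivative of $\ell f/J+T$ with respect to $\tau$ is bounded, so the poles of the two terms cancel at each tip. Since $u$ is even in the distance from a tip, the Laurent expansion of $T$ there has no constant term. By Eq. (9), that of $\ell f/J$ has constant term $u^{3/2}f\dot f$. Therefore

$$I[f]=-2A\int_{v_1}^{v_2}\big(\ell^2X^{-3/2}-\Lambda\big)\Pi^{-3/2}\,dv.\tag{10}$$

**Reduction to an algebraic inequality.** Divided differences give

$$\ell-X=\Pi(Y-\ell_1),\qquad \Lambda^2-\ell=\Pi(\ell_1-\varsigma^2),\qquad Y=b^2+c^2(2Sv^{-1}+v^{-2})>0.$$

The tangent-line inequalities for $x^{-3/2}$ and $x^{1/2}$ give

$$\ell^2X^{-3/2}\ge\sqrt\ell+\frac{3(\ell-X)}{2\sqrt\ell},\qquad \Lambda\le\sqrt\ell+\frac{\Lambda^2-\ell}{2\sqrt\ell}.$$

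Hence

$$I[f]\le-\pi A\,\langle Z\ell^{-1/2}\rangle,\qquad Z=3Y-4\ell_1+\varsigma^2,$$

where $\langle\cdot\rangle$ is the average with weight $dv/(\pi\sqrt\Pi)$.

If $\ell_1\le0$, then $Z>0$ and the loop is unstable. If $\ell_1>0$, both $Z$ and $\ell^{-1/2}$ are nonincreasing. By Chebyshev's integral inequality, it then suffices to prove $\langle Z\rangle>0$. Using $\langle v^{-1}\rangle=1$ and $\langle v^{-2}\rangle=S/2$, we find

$$\langle Z\rangle=8ab/S+(8+\tfrac{15}2S)c^2-5b^2+\varsigma^2.\tag{11}$$

This is positive if $b=0$. Otherwise, Eqs. (7) and (11) are homogeneous in $(a,b,c)$, and we normalize $|b|=1$. Equation (7) gives

$$\langle Z\rangle\ge23c^2+8(1-b/S)(1-c)-5.$$

For $c\ge1$ this is at least $23c^2-12c+7>0$. For $c<1$ and $b=-1$ it is at least $23c^2-8c+3>0$.

Only the case $b=1$, $c<1$ remains. From $2\sqrt{X_1X_2}\le v_2X_1+v_1X_2$ and Eq. (8),

$$\varsigma^2\ge\frac{S\ell_1}{2}-\frac{X_1+X_2}{2(S+2)},\qquad \frac{X_1+X_2}2=(2c^2+1)(S^2-1)+2ac-aS.$$

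Substitution in Eq. (11) yields

$$(S+2)\langle Z\rangle\ge(6+16/S-2c)\,a+(\tfrac92S^2+21S+18)c^2-3(S+3).$$

The coefficient of $a$ is positive, so Eq. (7) gives $(S+2)\langle Z\rangle>G(c)$, where

$$G(c)=(\tfrac92S^2+23S+16)c^2-\frac{8(S-1)(S+2)}{S}\,c+3S+1-\frac{16}S.\tag{12}$$

For $S\ge5/2$, bound the first coefficient below by $\frac92(S+2)^2$ and minimize over $c$. This gives

$$G\ge3S-\frac{23}9-\frac{80}{9S}-\frac{32}{9S^2}>0,$$

since the right side increases with $S$ and is positive at $5/2$.

For $2<S<5/2$, put $c_*=1/(3S-2)$. Then

$$G(c_*)=\frac{(S-2)(27S^3+\frac{15}2S^2-114S+48)}{S(3S-2)^2}>0,$$

$$G'(c_*)=\frac{-15S^3+38S^2+96S-32}{S(3S-2)}>0.$$

As $G$ is convex, it suffices to show that $c>c_*$. This follows from the requirement that the loop close.

**The closure condition.** Suppose $c\le c_*$. Equation (7) then gives $a>a_*=3(S-1)^2c_*$. Define $p_*=c_*v^{-3/2}+a_*v^{1/2}-v^{3/2}$. Direct differentiation shows that $p_*'(v_1)=p_*'(v_2)$. Since $v_2<2$, it also shows that

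$$16v^{11/2}p_*''''/c_*=945-45(S-1)^2v^2-9(3S-2)v^3>945-405-396>0.$$

Let $\delta_*$ be $p_*$ minus its chord. The function $\delta_*(v)+\delta_*(S-v)$ has double zeros at both endpoints and a positive fourth derivative, so it is positive between them. Moreover, $p-p_*$ is strictly concave. Writing $p_0$ for the chord of $p$ and $\delta=p-p_0$, we conclude that

$$\delta(v)+\delta(S-v)>0,\qquad v_1<v<v_2.\tag{13}$$

This inequality is unchanged when we undo the normalization of $b$.

The polar angle swept by the half loop is $\Theta[p]=\int p\,du/(2r^2\sqrt{r^2-p^2})$. The affine function $p_0$ describes the circle that has the two tips as a diameter. A simple symmetric half loop stays on one side of its axis, so it sweeps the same angle as that semicircle. Hence

$$0=\Theta[p]-\Theta[p_0]=\frac12\int_{u_1}^{u_2}du\int_0^{\delta}\big(Q_0-2p_0q-q^2\big)^{-3/2}dq,\tag{14}$$

where $Q_0=r^2-p_0^2\propto\Pi$.

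Pair each $v$ with $v'=S-v$. The two points have the same $Q_0$, and $p_0(v)+p_0(v')=p(v_1)+p(v_2)>0$. If neither value of $\delta$ is negative, the pair contributes positively to Eq. (14). If $\delta(v')<0$, then $\delta(v)>|\delta(v')|$ by Eq. (13), and

$$Q_0-2p_0(v)q-q^2<Q_0+2p_0(v')q-q^2\qquad(q>0).$$

The positive contribution at $v$ then exceeds the negative one at $v'$. The right side of Eq. (14) is thus positive, which is a contradiction. Hence $c>c_*$, and every off-center loop is unstable.

### D. Remaining profiles and the transition

Two disjointly supported displacements with $I<0$ can always be combined into one that conserves $N_1$. A stable interface therefore has at most one piece that admits such a displacement.

Every arc admits one. Let $\chi$ cut off the region $u\lesssim\delta$. Then $I[\chi|J|]=\int u^{3/2}J^2\dot\chi^2d\tau=O(\delta^{1/2})$. Adding $t\zeta$, with $\zeta$ a fixed bump equal to 1 at the tip, changes $I$ by $-4tu_t^{3/2}|\dot J|+O(t^2)$. The total is negative for small $t>0$ and small $\delta$. Thus there is at most one arc, which excludes sandwiches.

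For a centered circle of radius $r$, we differentiate its energy twice in $r$ and add the gradient term. With $\phi$ the polar angle, this gives

$$I[\cos j\phi]\propto j^2u^2-1-2r^2\pm2Br^3u^{3/2}.\tag{15}$$

The upper sign applies when component-1 is inside. The mode $j=1$ conserves $N_1$. It is unstable for the lower sign and gives Eq. (3) for the upper sign. Neighboring circles have opposite signs, so there is at most one circle. This excludes Matryoshka-like profiles.

Finally, suppose a circle of radius $r$ coexists with an arc. The mode $j=0$ must then have $I\ge0$, so

$$Bru^{3/2}\ge\frac{1+2r^2}{2r^2}.$$

On the circle, Eq. (5) gives $H=(1-4r^2)/(r\sqrt u)-Bu$. Component-2 lies between the two curves, so $p<0$ at the tip of the arc. Equation (6) then gives $H>-\frac23Bu_t\ge-\frac23Bu$, and therefore

$$Bru^{3/2}<3(1-4r^2).$$

The two bounds require $24r^4-4r^2+1<0$, which is impossible. This proves (a).

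For (b), the centered disk, with values $P_0$ and $V_0$, uniquely maximizes $V$ at fixed $N_1$ by the bathtub principle [12]. If it minimizes $\mathcal F$ at some $B$, it is therefore the only minimizer at every larger $B$. The set of such $B$ is closed, is nonempty by (iii), and lies in $[B_s,\infty)$. It is thus an interval $[B_c,\infty)$, and below $B_c$ the minimizers are arc states by (a).

As $B\uparrow B_c$, a subsequence of these arc states converges in $L^1$ to a minimizer at $B_c$. Their energies and their values of $V$ converge, so their values of $P$ converge as well. Suppose the limit were the disk. The arcs would then eventually cross a fixed annulus outside $r_0$, which adds a fixed positive amount to $P$. Lower semicontinuity near the circle would give $\liminf P>P_0$, a contradiction. The limit is therefore an arc state with $V<V_0$, and the slope of $\min\mathcal F$ jumps at $B_c$. This proves (b).

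The arc and the threshold are given by quadratures. With $Q=1-u-u(\alpha-\beta u)^2$, Eq. (6) and the divergence theorem give

$$\phi(u)-\phi(u_t)=\pm\int_u^{u_t}\frac{p\,du}{2(1-u)\sqrt Q},\qquad P=\int_0^{u_t}\frac{u^{3/2}du}{\sqrt Q},$$

$$\int_\Omega u^j=\frac1{2(j+1)}\Big[\pi\big(1+\operatorname{sgn}p(u_t)\big)-\int_0^{u_t}\frac{u^{j+1}p\,du}{(1-u)\sqrt Q}\Big].\tag{16}$$

These are elliptic integrals, since $uQ$ is a quartic. The transition point is

$$B_c=\max\frac{P_0-P}{V_0-V},\tag{17}$$

where the maximum runs over the simple arcs $(\alpha,\beta)$ that satisfy the number constraint.

For $N_1=N_2$, Eq. (3) gives $B_s\simeq5.76$. At $K=3$ the wall problem decouples in $\eta_1\pm\eta_2$, and $\sigma_3=2\sqrt2/3$. A stable ball-shell then requires

$$|g_{11}-g_{22}|/g\gtrsim10.9/R^2.$$

If the scattering length is about 100 Bohr radii, the cloud of Ref. [4] has $R^2\approx31$. The bound is then about $0.35$, well above the imbalance of about $0.1$ used there. This comparison is only indicative at such a modest $R$. It is consistent with the reported decay of profiles I, II and V into sectors.

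### E. Orientation and dynamics

For a single off-center vortex, the orientation can be fixed exactly, at any $R$ and any charge. We use polarization, as Tavares and Weth [13] did for systems without imprinting.

Take a line through the trap center that misses the vortex. Let $\mathbf x$ lie on the vortex side, with mirror image $\mathbf x'$. For every such pair, move the smaller value of $\eta_1$ and the larger value of $\eta_2$ to $\mathbf x$. This does not increase $\int\eta_1^2\eta_2^2$. It strictly lowers the imprint term unless $\eta_1(\mathbf x)\le\eta_1(\mathbf x')$ already held, and it leaves the norms and all other terms unchanged.

In a lowest imprinted state, $\eta_1$ is therefore symmetric about the axis through the vortex and nondecreasing with the angle from it. The arc shares this axis, with component-1 on the far side, as observed in Ref. [4].

Now release a lowest low-charge state and let it evolve under the GP equations. Energy and atom numbers are conserved, and $|\nabla|\psi_k||\le|\nabla\psi_k|$. By Sec. II, the moduli stay within $o(1)$ of the unimprinted minimum, uniformly in time. Applying (i) along an arbitrary sequence of times, we find that the $L^1$ distance from the densities to the set of minimizers of $\mathcal F$ tends to zero *uniformly for all times*.

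Thus the lowest ball-shell state persists for $B>B_c$. For $B<B_c$ the sectors may rotate, but they remain a minimizing arc state. Away from $B_c$, neither structure can turn into the other.

## IV. HIGH-CHARGE VORTEX DIPOLE STATE

### A. Density profiles

Let $\theta=s\theta_0$, where $\theta_0$ has fixed singularities, and take $R\ll s\ll R^2$. We hold fixed $K$, $N_1/N$ and

$$\nu=\frac{(g_{22}-g_{11})R^4}{2gs^2}.$$

We show that the densities of the lowest imprinted state converge in $L^1$ to $(u1_\Omega,u1_{\mathbb D\setminus\Omega})$, with

$$\Omega=\{\Psi<h\},\qquad \Psi=|\nabla\theta_0|^2+\nu r^2,\tag{18}$$

and with $h$ fixed by $N_1$.

Write $n_k=\eta_k^2$ and $n=n_1+n_2$, and let $n_*$ be the density of the more repulsive component. Up to a constant,

$$\frac{\mathcal E}{\varepsilon s^2}=\frac1{s^2}\!\int\!\sum_k|\nabla\eta_k|^2+\frac1{\varepsilon^2s^2}\!\int\!\Big[\frac{(n-u)^2}2+(r^2-1)_+n+(K-1)n_1n_2\Big]+\!\int\!\big(|\nabla\theta_0|^2n_1+|\nu|n_*^2\big).\tag{19}$$

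As a trial state, smooth the profile (18) over a width $\varepsilon$ and normalize it. The first two terms are then $O(1/\varepsilon s^2)\to0$, and the last converges to its value on the sharp profile.

Minimizers therefore keep Eq. (19) bounded, which forces $n\to u$ in $L^2$ and $\int n_1n_2\to0$. Along a subsequence, $n_1$ converges weakly to $\chi u$ with $0\le\chi\le1$. Since $n_*^2=n_*n-n_1n_2$, the lower limit of Eq. (19) is at least $\int\chi u\Psi$ plus a constant. The trial state attains this expression with $\chi=1_\Omega$.

The level sets of $\Psi$ have zero area, so $1_\Omega$ is its only minimizer at fixed $N_1$ [12]. Hence $\int_{\mathbb D\setminus\Omega}n_1\to0$ and $\int_\Omega n_2\to0$, which gives the stated convergence.

### B. Phase diagram of the density profiles

For a dipole at $(\pm d/2,0)$, put $\Delta=d^2/4$ and $t=r^2$. Then

$$\Psi=\frac{4\Delta}{t^2-2t\Delta\cos2\phi+\Delta^2}+\nu t.\tag{20}$$

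At $\nu=0$ the interface is a Cassini oval. In general, component-1 occupies the region $\cos2\phi<\Gamma(t)$, where

$$\Gamma=\frac1{2t\Delta}\Big(t^2+\Delta^2-\frac{4\Delta}{h-\nu t}\Big).$$

We clip $\Gamma$ to $[-1,1]$ and set it to $-1$ where $h\le\nu t$. The number constraint becomes

$$\frac{N_1}N=M(h)=\frac2\pi\int_0^1(1-t)\arccos[-\Gamma(t)]\,dt.\tag{21}$$

The topology can change only when $h$ is a critical value of $\Psi$ in the disk or on its edge. Since $\partial_\phi\Psi\neq0$ off the axes, the only such values are

$$h_*=\frac4\Delta,\qquad h_*=\frac{4\Delta}{(1\mp\Delta)^2}+\nu,\qquad h_*=3(\Delta\nu^2)^{1/3}\pm\nu\Delta.\tag{22}$$

The last two are present only if $2(\Delta/\nu)^{1/3}\pm\Delta\in(0,1)$. Every phase boundary therefore lies on one of the five curves $M(h_*)=N_1/N$.

A profile is determined by the order in which the components appear along the two half axes, from center to edge. Table I locates all six symmetric profiles of Ref. [4]. In profile I, the high-charge cores are filled by component-2.

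**TABLE I.** High-charge dipole states for $N_1=N_2$, with $r_0^2=1-1/\sqrt2$.

| Profile | Along $x$ | Along $y$ | A range in which it is the lowest state |
|---|---|---|---|
| I, ball with two cores | 1,2,1,2 | 1,2 | $\Delta<r_0^2$, large $\nu>0$ |
| II, Matryoshka-like | 2,1,2 | 2,1,2 | $\nu>0$, small $\Delta$ |
| IV, sandwich | 2 | 2,1 | $\Delta>1$, small $\lvert\nu\rvert$ |
| V, transposed sandwich | 1,2 | 1 | $\nu=4/\Delta^2$, large $\Delta$ |
| VI, ball-shell | 1,2 | 1,2 | $\nu>0$, large $\Delta$ |
| VII, inverted ball-shell | 2,1 | 2,1 | $\nu<0$, small or large $\Delta$ |

In rows I, II, VI and VII, the term $\nu t$ dominates away from the singularities, and component-2 occupies a neighborhood of each singularity that lies in the cloud.

For $\nu\le0$, the set $\{\Psi<4/\Delta\}$ contains more than the sectors $\cos2\phi\le0$, so $h<4/\Delta$. In addition, $\Psi$ decreases along the $y$ axis. At $\nu=0$ and $\Delta>1$, we have $\Psi\ge4/\Delta$ on the $x$ axis, which gives row IV; it persists for small $|\nu|$.

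In row V, $\Psi=4/\Delta+8\Delta^{-2}t(\cos2\phi+\frac12)+O(\Delta^{-3})$. The second term is negative on sectors holding only one third of the atoms. Component-1 therefore also fills the center and forms a band along $y$.

For small $\nu>0$, increasing $d$ thus passes through II, IV, V and VI in that order. For small $\nu<0$, it passes through VII, IV and VII again. Intermediate profiles can be read from Eq. (20). For every $\nu\le0$, that is, $\lambda\ge1$, the order along $y$ is 2,1, which excludes I, II, V and VI. The unit-charge simulations [4] show the same ordering and the same asymmetry between $\lambda<1$ and $\lambda>1$. The asymmetric profile III never occurs in the high-charge limit, because $\Psi$ is even in $x$ and $y$.

## V. CONCLUSIONS

The structure of a large imprinted binary BEC depends on how the imprinted charge compares with the TF radius $R$. For $s\ll R/\sqrt{\ln R}$, the only stable structures of the limiting energy are the centered ball-shell and a single arc. The lowest state is an arc state in one window of $\lambda$ around 1, whose width is proportional to $\sigma_K/R^2$ and whose ends are first-order transitions. This classifies the minimizers of the Goldman-Merlet energy for all imbalances and atom numbers, with or without a low-charge imprint. For $R\ll s\ll R^2$, the imprint selects the algebraic interface (18), and sandwich and Matryoshka-like profiles become lowest states.

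These results are limits for large $R$, and we give no rate of convergence. At moderate $R$, a unit-charge imprint may stabilize further profiles. We have not treated the crossover $s\sim R$ or pinning by a defect. Nor have we shown that the minimizing arc is unique up to rotation, or evaluated Eq. (17) numerically.
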